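\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\bZ_{(p)}}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\BUsix}{BU\langle 6\rangle}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\holim}{holim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{The Multiplication on $BP$ from Self-Maps of $MU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Basterra and Mandell that $BP$
has an essentially unique $E_{4}$ multiplication, by writing $BP$ as
the limit of a tower of $E_{4}$ self-maps of $MU_{(p)}$.
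\end{abstract}

\maketitle

\section{Introduction}

The Brown--Peterson spectrum $BP$ at a prime $p$ \cite{BP} is the
bottom summand of the $p$-local complex cobordism spectrum $MU_{(p)}$.
Quillen \cite{Quillen} split it off with a multiplicative idempotent.
Modulo decomposables, this idempotent keeps the polynomial generators
of $\pi_{*}MU_{(p)}$ in degrees $2(p^{k}-1)$ and kills the others.
The splitting cannot be fully coherent: $MU_{(p)}$ is an $E_{\infty}$
ring spectrum, and Lawson \cite{Lawson} and Senger \cite{Senger}
showed that $BP$ is not. In the positive direction, Basterra and
Mandell \cite{BM} proved the following theorem. The purpose of this
paper is to give it a simpler proof.

\begin{thm}\label{main}
For every prime $p$, the multiplication on $BP$ refines to an $E_{4}$
ring structure. Any two $E_{4}$ ring spectra with underlying spectrum
$BP$ are isomorphic in the homotopy category of $E_{4}$ ring spectra.
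\end{thm}

The proof also recovers the splitting found in \cite{BM}.

\begin{cor}\label{retract}
As an $E_{4}$ ring spectrum, $BP$ is a retract of $MU_{(p)}$.
\end{cor}

The argument in \cite{BM} builds the multiplication along the
Postnikov tower of $BP$. Its obstructions lie in the $E_{4}$ Quillen
cohomology of the Postnikov sections. That cohomology is computed by
four successive bar spectral sequences, which must first be equipped
with products and Dyer--Lashof operations. We use none of this.
Instead we kill the unwanted generators one at a time with $E_{4}$
self-maps of $MU_{(p)}$, which need not be idempotent or compatible
with each other.

Such a self-map acts on the indecomposables of degree $2n$ by a scalar
$\lambda_{n}\in\Zp$. Suppose that $n+1$ is not a power of $p$.
Twisting by a Chern class changes $\lambda_{n}$ by any multiple of
$n+1$, so we can make $\lambda_{n}$ zero if $p\nmid n+1$. If $n+1=pm$,
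one Dyer--Lashof operation shows that
$\lambda_{n}\equiv\lambda_{m-1}\pmod p$. A suitable iterate of a map
with $\lambda_{m-1}=0$ then has $\lambda_{n}$ divisible by $n+1$, and
again we can make $\lambda_{n}$ zero. The limit of a tower that uses
each of the resulting maps infinitely often is $BP$. This limit comes
with an $E_{4}$ map to $MU_{(p)}$, which in turn maps to every $E_{4}$
ring spectrum with underlying spectrum $BP$, and uniqueness follows.

The closest earlier work is that of Chadwick and Mandell \cite{CM}.
They lift Quillen's idempotent to an $E_{2}$ map and so obtain an
$E_{2}$ structure on its telescope $BP$. They also show that not every
ring self-map of $MU$ lifts to an $E_{4}$ map. The twisting
construction, the factor $n+1$ \cite[\S6]{CM}, and the existence of
$E_{4}$ maps from $MU$ to even $E_{4}$ ring spectra all appear in
their paper, and Cranford \cite[\S2.2]{Cranford} uses their
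calculation to adjust the coordinates of $E_{4}$ self-maps of $MU$.
Since \cite{CM} relies in part on the Postnikov towers of \cite{BM},
we prove the statements we need directly. From \cite[\S5]{BM} we take
the idea of linking the generators of $H_{*}(MU;\bF_{p})$ by Kochman's
formula, and the observation that a unital self-map of $BP$ is an
equivalence. As far as we know, the new steps are the iteration in
Lemma~\ref{kill} and the passage to the limit in Lemma~\ref{limit}.

\subsection*{Outline}
Section~\ref{secreview} collects the classical calculations that we
quote. Section~\ref{secmaps} states three properties of $E_{4}$ ring
maps out of $MU_{(p)}$ and proves the first. We deduce
Theorem~\ref{main} from them in Section~\ref{secmain}, and prove the
other two in Sections~\ref{sectwist} and~\ref{secorient}.

\subsection*{Conventions}
We work in the $\infty$-categories of spaces, spectra, and $E_{n}$
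ring spectra \cite{HA}. Homotopy limits of $E_{n}$ ring spectra are
computed on underlying spectra. We fix $p$, write $M=MU_{(p)}$, and
take homology with coefficients in $\Zp$ unless others are shown. An
integer $n\geq 1$ is \emph{typical} if $n+1$ is a power of $p$, and
\emph{atypical} otherwise. A spectrum or simply connected space is
\emph{even} if its odd homotopy groups vanish.

\section{Classical Properties of $MU$, $BP$, and $BU$}\label{secreview}

In this section we fix notation and state the calculations on which
the proof rests.

We have $H_{*}BU=\Zp[b_{1},b_{2},\dotsc]$, where $b_{n}$ is the image
of the standard generator of $H_{2n}\CP$, and
$H_{*}M=\Zp[a_{1},a_{2},\dotsc]$, where $a_{n}$ corresponds to $b_{n}$
under the Thom isomorphism. Put $a_{0}=1$ and $b_{0}=1$. The Thom
diagonal $\tau\colon M\to M\sma BU_{+}$ is a map of $E_{\infty}$ ring
spectra \cite[IX\S7]{LMS}, and
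\begin{equation}\label{diagonal}
\tau_{*}a_{n}=\sum_{i+j=n}a_{i}\otimes b_{j}.
\end{equation}

The next statement is due to Milnor, Novikov, Brown--Peterson, and
Quillen; see \cite[\S3.1, \S4.1]{Ravenel}. We write $h$ for the
Hurewicz homomorphism.

\begin{thm}\label{classical}\leavevmode
\begin{enumerate}
\item[(i)] $\pi_{*}M=\Zp[x_{1},x_{2},\dotsc]$ with $|x_{n}|=2n$, where
modulo decomposables $h(x_{n})$ is $a_{n}$ for $n$ atypical and
$pa_{n}$ for $n$ typical.
\item[(ii)] The Thom class $M\to H\bF_{p}$ maps $H_{*}(M;\bF_{p})$
onto a polynomial subalgebra of the dual Steenrod algebra, with one
generator of degree $2n$ for each typical $n$.
\item[(iii)] $\pi_{*}BP$ is polynomial over $\Zp$ with one generator
of degree $2n$ for each typical $n$. There is a map $q\colon M\to BP$
of ring spectra in the stable homotopy category that is surjective on
homotopy groups.
\item[(iv)] $H^{*}(BP;\bF_{p})$ is generated by $H^{0}(BP;\bF_{p})$
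over the Steenrod algebra.
\end{enumerate}
\end{thm}

On mod $p$ homology classes of degree $2s$, let $Q$ denote the
Dyer--Lashof operation $Q^{s+1}$ if $p$ is odd and $Q^{2s+2}$ if
$p=2$. It is defined for $E_{4}$ ring spectra and natural for $E_{4}$
ring maps \cite[III.3.1]{BMMS}. On $H_{*}(M;\bF_{p})$ it is
$\bF_{p}$-linear, and by the Cartan formula it takes decomposables to
decomposables. Kochman's calculation for $BU$
\cite[Theorem~6]{Kochman}, carried over by the Thom isomorphism
\cite[IX.7.4]{LMS}, gives
\begin{equation}\label{kochman}
Qa_{m-1}\equiv a_{pm-1}\quad\text{modulo decomposables in }
H_{*}(M;\bF_{p}),\qquad m\geq 2.
\end{equation}

Bott periodicity identifies the fourfold delooping $B^{4}BU$ of the
Whitney sum structure with $\BUsix$, the $5$-connected cover of $BU$.
The composite
\[
\Sigma^{4}BU\longrightarrow B^{4}BU\simeq\BUsix\longrightarrow BU
\]
classifies the product of the universal class with the Bott generator
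$\beta^{2}\in\widetilde K(S^{4})$. Like $BU$, the space $\BUsix$ has
integral homology that is free and concentrated in even degrees
(Stong \cite{Stong} and Singer \cite{Singer}; see also
\cite[\S4]{AHS}). We use this in the following form. The case of
$\BUsix$ is not needed for the existence of the $E_{4}$ structure.

\begin{prop}\label{lift}
Let $X$ be $BU$ or $\BUsix$, and let $E\to E'$ be a map of simply
connected based spaces whose homotopy fiber $F$ is simply connected
and even. Then every based map $X\to E'$ lifts to $E$ up to based
homotopy.
\end{prop}

\begin{proof}
The obstructions lie in the groups $H^{j+1}(X;\pi_{j}F)$. For $j$ odd
the coefficients are zero. For $j$ even the group is zero by the
universal coefficient theorem.
\end{proof}

\section{Properties of $E_{4}$ Ring Maps out of $MU$}\label{secmaps}

This section states what we need to know about $E_{4}$ ring maps with
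source $M$. From now on, a \emph{self-map} of $M$ means a map of
$E_{4}$ ring spectra $M\to M$. We only keep track of its effect on
indecomposables.

\begin{defn}
For a self-map $f$ of $M$ and $n\geq 1$, define $\lambda_{n}(f)\in\Zp$
by $f_{*}a_{n}\equiv\lambda_{n}(f)a_{n}$ modulo decomposables in
$H_{*}M$.
\end{defn}

We have $\lambda_{n}(f\circ g)=\lambda_{n}(f)\lambda_{n}(g)$. By
Theorem~\ref{classical}(i), the natural ring homomorphism $h$ is
injective on indecomposables, and so
\begin{equation}\label{homotopy}
f_{*}x_{n}\equiv\lambda_{n}(f)x_{n}\quad
\text{modulo decomposables in }\pi_{*}M.
\end{equation}
The first property is a pair of congruences for these scalars.

\begin{thm}\label{congruence}
Let $f$ be a self-map of $M$.
\begin{enumerate}
\item[(i)] If $n$ is typical, then $\lambda_{n}(f)\equiv 1\pmod p$.
\item[(ii)] If $m\geq 2$, then
$\lambda_{pm-1}(f)\equiv\lambda_{m-1}(f)\pmod p$.
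\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta\colon M\to H\bF_{p}$ be the Thom class. Since $f$
preserves the unit, $\theta f\simeq\theta$. Hence
$\theta_{*}a_{n}\equiv\lambda_{n}(f)\theta_{*}a_{n}$ modulo the
decomposables of the algebra $\theta_{*}H_{*}(M;\bF_{p})$. The class
$\theta_{*}a_{n}$ spans the indecomposables of this algebra in degree
$2n$, which are nonzero for typical $n$ by
Theorem~\ref{classical}(ii). This proves~(i).

For~(ii), work modulo decomposables in $H_{*}(M;\bF_{p})$ and
apply~\eqref{kochman}:
\[
\lambda_{pm-1}(f)\,a_{pm-1}\equiv f_{*}Qa_{m-1}=Qf_{*}a_{m-1}
\equiv\lambda_{m-1}(f)\,a_{pm-1}.\qedhere
\]
\end{proof}

The second property lets us change one scalar, with no claim about
what happens to the others. We prove it in Section~\ref{sectwist}.

\begin{thm}\label{twist}
Let $f$ be a self-map of $M$, let $n$ be atypical, and let $t\in\Zp$.
Then there is a self-map $f'$ of $M$ with
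$\lambda_{n}(f')=\lambda_{n}(f)+(n+1)t$.
\end{thm}

The third property supplies the comparison map for uniqueness. We
prove it in Section~\ref{secorient}.

\begin{thm}\label{orient}
If $R$ is an even $p$-local $E_{4}$ ring spectrum, then there is a map
of $E_{4}$ ring spectra $M\to R$.
\end{thm}

\section{Proof of the Main Theorem}\label{secmain}

We now deduce Theorem~\ref{main} from the three theorems above. The
first step is to kill a single generator.

\begin{lem}\label{kill}
For each atypical $n$, there is a self-map $f_{n}$ of $M$ with
$\lambda_{n}(f_{n})=0$.
\end{lem}

\begin{proof}
We use induction on $n$. By Theorem~\ref{twist}, it is enough to find
a self-map $g$ with $\lambda_{n}(g)\in(n+1)\Zp$. If $p\nmid n+1$, take
the identity. Otherwise write $n+1=pm$. Since $n$ is atypical,
$m\geq 2$ and $m-1$ is atypical, so $f_{m-1}$ has already been
constructed. By Theorem~\ref{congruence}(ii), $p$ divides
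$\lambda_{n}(f_{m-1})$. Let $p^{k}$ be the largest power of $p$
dividing $n+1$, and let $g$ be the $k$-fold iterate of $f_{m-1}$. Then
\[
\lambda_{n}(g)=\lambda_{n}(f_{m-1})^{k}\in p^{k}\Zp=(n+1)\Zp.\qedhere
\]
\end{proof}

Choose a sequence $g_{1},g_{2},\dotsc$ of self-maps of $M$ in which
every $f_{n}$ occurs infinitely often, and form the $E_{4}$ ring
spectrum
\[
T=\holim\bigl(M\xleftarrow{\ g_{1}\ }M\xleftarrow{\ g_{2}\ }M
\xleftarrow{\ g_{3}\ }\dotsb\bigr).
\]
The projection $i\colon T\to M$ to the first term is an $E_{4}$ ring
map.

\begin{lem}\label{limit}
The composite $q\circ i\colon T\to BP$ is an equivalence of spectra.
\end{lem}

\begin{proof}
Let $I\subset\pi_{*}M$ be the ideal of elements of positive degree.
Filter $\pi_{*}M$ by the powers $I^{s}$, $s\geq 0$, and filter
$\pi_{*}BP$ in the same way. These filtrations are finite in each
degree and are preserved by the $g_{j}$ and by $q$. The associated
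graded ring $\gr\pi_{*}M$ is polynomial on the classes of the $x_{n}$.
Write
\[
I^{s}/I^{s+1}=P_{s}\oplus N_{s},
\]
where $P_{s}$ is spanned by the monomials of length $s$ in the $x_{n}$
with $n$ typical, and $N_{s}$ by the other monomials of length $s$.
By Theorem~\ref{classical}(iii), $q_{*}$ is surjective on
indecomposables, so it takes the $x_{n}$ with $n$ typical to
polynomial generators of $\pi_{*}BP$. It therefore induces
isomorphisms $P_{s}\cong\gr^{s}\pi_{*}BP$.

By~\eqref{homotopy}, $g_{j}$ acts on $I^{s}/I^{s+1}$ by multiplying
each monomial $x_{n_{1}}\dotsm x_{n_{s}}$ by
$\lambda_{n_{1}}(g_{j})\dotsm\lambda_{n_{s}}(g_{j})$. For a monomial
in $P_{s}$, this scalar is a unit for all $j$, by
Theorem~\ref{congruence}(i). For a monomial in $N_{s}$, it is zero for
infinitely many $j$. There are finitely many monomials in each degree.
Taking limits along the $g_{j}$, one degree at a time, we conclude
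that $\lim^{1}I^{s}/I^{s+1}=0$ and that projection to the first term
maps $\lim I^{s}/I^{s+1}$ isomorphically onto $P_{s}$.

In a fixed degree, $I^{s}$ is zero for large $s$. Descending induction
on $s$ with the six-term exact sequence for $\lim$ and $\lim^{1}$ now
shows that $\lim^{1}I^{s}=0$ for all $s\geq 0$, and that the sequences
\[
0\longrightarrow\lim I^{s+1}\longrightarrow\lim I^{s}
\longrightarrow P_{s}\longrightarrow 0
\]
are exact. The Milnor sequence then gives $\pi_{*}T=\lim I^{0}$. Thus
the subgroups $\lim I^{s}$ form a filtration of $\pi_{*}T$, finite in
each degree, and $(q\circ i)_{*}$ is a filtered map that induces the
isomorphisms $P_{s}\cong\gr^{s}\pi_{*}BP$ on filtration quotients.
Hence it is an isomorphism.
\end{proof}

Since $q\circ i$ is a map of ring spectra in the stable homotopy
category, Lemma~\ref{limit} gives $BP$ an $E_{4}$ structure refining
its usual multiplication. This is the existence statement of
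Theorem~\ref{main}.

For uniqueness, let $R$ be any $E_{4}$ ring spectrum whose underlying
spectrum is equivalent to $BP$. Theorem~\ref{orient} provides an
$E_{4}$ ring map $r\colon M\to R$. We show that the $E_{4}$ ring map
$\phi=r\circ i\colon T\to R$ is an equivalence.

The additive group of the ring $\pi_{0}R$ is $\Zp$. Its unit is not
divisible by $p$, since otherwise every element would be, and so the
unit generates $\pi_{0}R$ over $\Zp$. The same holds for $T$. As
$\phi$ preserves the unit, it is an isomorphism on $\pi_{0}$ and hence
on $H^{0}(-;\bF_{p})$. By Theorem~\ref{classical}(iv),
\[
\phi^{*}\colon H^{*}(R;\bF_{p})\longrightarrow H^{*}(T;\bF_{p})
\]
is surjective. The two sides have the same finite dimension in each
degree, so $\phi^{*}$ is an isomorphism. The cofiber of $\phi$ is thus
a connective spectrum with no mod $p$ homology, whose homotopy groups
are finitely generated over $\Zp$. It is contractible by the Hurewicz
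theorem and Nakayama's lemma. Every such $R$ is therefore equivalent
to $T$ as an $E_{4}$ ring spectrum, which proves Theorem~\ref{main}.

In the case $R=T$, the $E_{4}$ ring map $\phi^{-1}\circ r$ is a left
inverse to $i$. This proves Corollary~\ref{retract}.

\section{Proof of Theorem~\ref{twist}}\label{sectwist}

In this section we use the Chern class $c_{n+2}$ to construct an
$E_{4}$ ring map $\Sigma^{\infty}_{+}BU\to M$, and then multiply $f$
by it. We begin with the calculation that produces the factor $n+1$.

Let $\gamma$ be the canonical line bundle on $\CP$, and let
$z=c_{1}(\gamma)$. The composite
\[
\kappa\colon\Sigma^{4}\CP\longrightarrow\Sigma^{4}BU
\longrightarrow\BUsix\longrightarrow BU
\]
classifies $\beta^{2}(\gamma-1)$. The Chern character of this class is
the fourfold suspension $\sigma^{4}(e^{z}-1)$, whose component in
degree $2n+4$ is $\sigma^{4}z^{n}/n!$. Products of positive degree
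classes vanish on a suspension, so Newton's formula identifies the
same component with $(-1)^{n+1}\kappa^{*}c_{n+2}/(n+1)!$. Since the
integral cohomology of $\Sigma^{4}\CP$ is torsion free,
\begin{equation}\label{chern}
\kappa^{*}c_{n+2}=(-1)^{n+1}(n+1)\,\sigma^{4}z^{n}.
\end{equation}

Let $SL_{1}M$ be the component of $1$ in $\Omega^{\infty}M$, with its
multiplicative infinite loop structure \cite{May}, and let $G$ be its
$(2n-1)$-connected cover. Thus $\pi_{j}G=\pi_{j}M$ for $j\geq 2n$. The
map $G\to\Omega^{\infty}M$ is adjoint to an $E_{\infty}$ ring map
$\epsilon\colon\Sigma^{\infty}_{+}G\to M$. On a sphere in $G$
representing $y\in\pi_{2n}M$, the map $\epsilon$ restricts to
$(1,y)\colon S\vee S^{2n}\to M$. So under the Hurewicz isomorphism
$H_{2n}G\cong\pi_{2n}M$, the map
$\epsilon_{*}\colon H_{2n}G\to H_{2n}M$ is $h$.

The space $B^{4}G$ is even and $(2n+3)$-connected. The fiber of its
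bottom Postnikov map $B^{4}G\to K(\pi_{2n}M,2n+4)$ is therefore even
and simply connected. For any $y\in\pi_{2n}M$,
Proposition~\ref{lift} lifts the class
\[
c_{n+2}\cdot y\in H^{2n+4}(BU;\pi_{2n}M)
\]
to a based map $BU\to B^{4}G$. Restricting to $\BUsix\simeq B^{4}BU$
and looping four times gives a map of $E_{4}$ spaces
$u\colon BU\to G$. The composite
\[
\CP\longrightarrow BU\xrightarrow{\ u\ }G\longrightarrow
K(\pi_{2n}M,2n)
\]
is adjoint to $\kappa^{*}c_{n+2}\cdot y$. By~\eqref{chern}, we have
$u_{*}b_{n}=\pm(n+1)y$ in $H_{2n}G\cong\pi_{2n}M$, with a sign that
does not depend on $y$. Take $y=\pm tx_{n}$ with the same sign. The
$E_{4}$ ring map
$w=\epsilon\circ\Sigma^{\infty}_{+}u\colon\Sigma^{\infty}_{+}BU\to M$
then satisfies
\[
w_{*}b_{n}=(n+1)t\,h(x_{n})\equiv(n+1)t\,a_{n}
\]
modulo decomposables, because $n$ is atypical.

Since $M$ is an $E_{\infty}$ ring spectrum, its multiplication $\mu$
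is an $E_{\infty}$ ring map. Hence
\[
f'\colon M\xrightarrow{\ \tau\ }M\sma BU_{+}
\xrightarrow{\ f\sma w\ }M\sma M\xrightarrow{\ \mu\ }M
\]
is an $E_{4}$ ring map. By~\eqref{diagonal}, modulo decomposables,
\[
f'_{*}a_{n}=\sum_{i+j=n}(f_{*}a_{i})(w_{*}b_{j})
\equiv f_{*}a_{n}+w_{*}b_{n}
\equiv\bigl(\lambda_{n}(f)+(n+1)t\bigr)a_{n}.
\]
This proves Theorem~\ref{twist}.

\section{Proof of Theorem~\ref{orient}}\label{secorient}

In this section we reduce Theorem~\ref{orient} to a lifting problem
for spaces, using the universal property of multiplicative Thom
spectra.

Regard $BGL_{1}S$ as the space of spectra equivalent to the sphere
spectrum $S$. For an $E_{n}$ ring spectrum $R$, let $Y$ be the space
of pairs consisting of a point $L$ of $BGL_{1}S$ and a map of spectra
$L\to R$. The smash product and the multiplication of $R$ make $Y$ an
$E_{n}$ space. The forgetful map $Y\to BGL_{1}S$ is an $E_{n}$ map
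with homotopy fiber $\Omega^{\infty}R$. The universal property, due in
this form to Antol\'{\i}n-Camarena and Barthel
\cite[Theorem~3.5]{ACB}, is as follows. For a map of $E_{n}$ spaces
$\xi\colon X\to BGL_{1}S$, the space of $E_{n}$ ring maps from the
Thom spectrum of $\xi$ to $R$ is equivalent to the space of $E_{n}$
lifts of $\xi$ to $Y$.

Now let $n=4$ and let $R$ be even and $p$-local. Let $Y_{1}\subset Y$
be the component of the unit. The homotopy fiber $F$ of
$Y_{1}\to BGL_{1}S$ is a union of components of $\Omega^{\infty}R$, so
$\pi_{j}F\cong\pi_{j}R$ for $j>0$. Both $Y_{1}$ and $BGL_{1}S$ are
connected $E_{4}$ spaces, so the map between them is the fourfold
looping of a map of $4$-connected spaces
\[
B^{4}Y_{1}\longrightarrow B^{4}BGL_{1}S.
\]
The homotopy fiber $F'$ of this map is $3$-connected and satisfies
$\Omega^{4}F'\simeq F$. Hence $\pi_{j}F'\cong\pi_{j-4}R$ for $j>4$,
and $F'$ is even.

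The spectrum $MU$ is the Thom spectrum of the infinite loop map
$J\colon BU\to BGL_{1}S$. By Proposition~\ref{lift}, the map
$B^{4}J\colon\BUsix\to B^{4}BGL_{1}S$ lifts to $B^{4}Y_{1}$. Looping
four times gives an $E_{4}$ lift of $J$ to $Y$, and so an $E_{4}$ ring
map $MU\to R$. Its localization at $p$ is an $E_{4}$ ring map
$M\to R$. This proves Theorem~\ref{orient}.

\end{document}
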